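\documentclass[12pt]{amsart}

\usepackage{amsthm, amsmath, amssymb}

\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cd}{\overline{\D}}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[The $3\times 3$ von Neumann inequality]{The $3\times 3$ von Neumann inequality via symmetric matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}
\maketitle

\section{Introduction}

This note derives the von Neumann inequality for commuting $3\times 3$
contractions from Pick's theorem on the unit disc $\D$ and a little
linear algebra.

\begin{definition}
Let $T_1,\dots,T_d$ be commuting matrices of operator norm at most
$1$. We say that the \emph{von Neumann inequality} holds for
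$T=(T_1,\dots,T_d)$ when
\[
\|p(T)\| \leq \sup_{\T^d}|p| \qquad \text{for all } p\in\C[z_1,\dots,z_d],
\]
where $\T$ is the unit circle.
\end{definition}

The inequality is always true for $d=1$ (von Neumann \cite{vN}) and for
$d=2$ (And\^o \cite{Ando}). Varopoulos \cite{Varo} and Crabb and Davie
\cite{CD} showed that it can fail for larger $d$. If one restricts the
size of the matrices instead of their number, then it is true in size
$2$ (Drury \cite{Drury}) and false in size $4$ (Holbrook
\cite{Holbrook}). Size $3$ was settled by Knese \cite{Knese}, using
work of Kosi\'nski \cite{Kos}.

\begin{theorem}[Knese, Kosi\'nski] \label{mainthm}
For every $d$, every $d$-tuple of commuting $3\times 3$ contractions
satisfies the von Neumann inequality.
\end{theorem}

Their proof, the only one we know of, rests on Kosi\'nski's solution of
the extremal three point Pick problem on the polydisc. That solution
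uses connectedness arguments in the space of interpolation data, and
treats in turn the bidisc, the tridisc and the general polydisc. The
resulting interpolants are compositions of functions of two variables,
to which And\^o's theorem applies.

The proof below needs neither And\^o's theorem nor interpolation in
several variables. We show that a counterexample could be replaced by
one consisting of \emph{symmetric} matrices, and that generic commuting
symmetric $3\times 3$ contractions are governed by a Pick problem on
the disc. The replacement depends on the polynomial $p$, so there is no
conflict with the $3\times3$ tuple of Choi and Davidson \cite{ChoiD}
that has no commuting unitary dilation.

The passage to symmetric matrices (Lemma \ref{symm}) is the step we
believe to be new. The second step is essentially due to Garcia, Poore
and Ross \cite[Section 5]{GPR}. They proved that a symmetric $3\times3$
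matrix with distinct eigenvalues, no two of whose eigenvectors are
orthogonal, is unitarily equivalent to an analytic truncated Toeplitz
operator. Rochberg \cite{Roch1,Roch2} studies the related link between
orthogonal Gram matrices and model spaces. We prove what we need
directly, by computing three cofactors. The idea of controlling three
points of the polydisc by an analytic disc through them is central to
\cite{Kos}, although we find the disc in a different way.

Section \ref{sec:red} reduces Theorem \ref{mainthm} to a statement
about the disc, which is proved in Section \ref{sec:pick}. Section
\ref{sec:SA}, which is not needed for Theorem \ref{mainthm}, applies
the same argument to interpolation on the polydisc.

\section{Reductions} \label{sec:red}

We write $A^t$ for the transpose of a matrix, $\overline{A}$ for its
entrywise conjugate, and $A^*=\overline{A}^{\,t}$. A square matrix $W$
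is \emph{complex orthogonal} if $WW^t=I$.

Suppose Theorem \ref{mainthm} is false, so that $\sup_{\T^d}|p|\leq 1$
and $\|p(T)\|>1$ for some $p$ and some commuting $3\times3$
contractions $T_j$. Replacing $T$ by $rT$ with $r<1$ close to $1$, we
may assume $\|T_j\|<1$ for all $j$. Commuting $3\times 3$ tuples are
limits of simultaneously diagonalizable ones; this is classical, and
Lemma \ref{dense} below recalls a proof. So we may also assume
\[
T_j=V\Lambda_jV^{-1},\qquad \Lambda_j=\diag(z_1^j,z_2^j,z_3^j),
\]
where $z_k=(z_k^1,\dots,z_k^d)$, $k=1,2,3$, are the joint eigenvalues.

Next we make $V$ complex orthogonal. The tool is Takagi's factorization
\cite[Corollary 4.4.4]{HJ}: an invertible symmetric complex matrix can
be written as $UD^2U^t$, with $U$ unitary and $D$ diagonal with
positive diagonal entries.

\begin{lemma} \label{symm}
Let $T_j=V\Lambda_jV^{-1}$, $j=1,\dots,d$, be $n\times n$ matrices with
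each $\Lambda_j$ diagonal, and let $p$ be a polynomial with
$\|p(T)\|>1$. Then there is a complex orthogonal $W$ such that the
symmetric matrices $S_j=W\Lambda_jW^t$ satisfy
\[
\|S_j\|\leq\|T_j\| \quad (j=1,\dots,d) \qquad\text{and}\qquad \|p(S)\|>1.
\]
\end{lemma}

\begin{proof}
Choose unit vectors $x,y$ with $|y^*p(T)x|>1$. After moving them
slightly, the vectors $\xi=V^{-1}x$ and $\eta=V^t\bar y$ have no zero
entries. Multiply the $k$-th column of $V$ by a square root of
$\xi_k/\eta_k$, for each $k$. This leaves $T$ unchanged and gives
\begin{equation} \label{balance}
V^{-1}x=V^t\bar y .
\end{equation}
Now factor $VV^t=UD^2U^t$. Replacing $T_j,V,x,y$ by $U^*T_jU$, $U^*V$,
$U^*x$, $U^*y$ affects neither the norms, nor $y^*p(T)x$, nor
\eqref{balance}, so we may assume $VV^t=D^2$. Then $W=D^{-1}V$ is
complex orthogonal, and $T_j=DS_jD^{-1}$.

Since $D$ is real and $\overline{S_j}=S_j^*$, we have
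\[
\overline{T_j}\,T_j=D\,S_j^*S_j\,D^{-1}.
\]
Thus $\|S_j\|^2$ is an eigenvalue of $\overline{T_j}\,T_j$, and is
therefore at most $\|\overline{T_j}\|\,\|T_j\|=\|T_j\|^2$.

Finally, \eqref{balance} says that $x=D^2\bar y$. Put
$u=D^{-1}x=D\bar y$. Then
\[
\|u\|^2=(D\bar y)^*(D^{-1}x)=y^tx\leq 1,
\]
and
\[
u^tp(S)u=y^*D\,p(S)D^{-1}x=y^*p(T)x .
\]
Hence $\|p(S)\|>1$.
\end{proof}

Apply the lemma to our counterexample. We obtain a $3\times 3$ complex
orthogonal $W$ for which $S_j=W\Lambda_jW^t$ satisfy
\begin{equation} \label{strict}
\|S_j\|<1 \quad (j=1,\dots,d), \qquad \|p(S)\|>1 .
\end{equation}

We may further assume that $W^*W$ has no zero entry. Indeed, changing
the sign of $W$ if necessary, $W$ lies in the connected group
$SO(3,\C)$, on which each entry of $W^*W$ is a real analytic function.
None of these functions vanishes identically: the diagonal entries are
positive, and a rotation through a non-real angle $\theta$ in the
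$(i,k)$ coordinate plane gives the $(i,k)$ entry the value
$\pm\sin(\bar\theta-\theta)\neq0$. So their zero sets are nowhere
dense, while \eqref{strict} is an open condition on $W$.

What remains is the following form of the result of Garcia, Poore and
Ross, which we prove in Section \ref{sec:pick}.

\begin{theorem} \label{discthm}
Let $W$ be a $3\times 3$ complex orthogonal matrix such that $W^*W$ has
no zero entry. Then there are distinct points $a_1,a_2,a_3\in\D$ such
that, for all $w_1,w_2,w_3\in\C$,
\[
\|W\diag(w_1,w_2,w_3)W^t\|\leq 1
\]
if and only if some holomorphic $g:\D\to\cd$ satisfies $g(a_k)=w_k$ for
$k=1,2,3$.
\end{theorem}

Granting this, each contraction $S_j$ yields a holomorphic
$\varphi_j:\D\to\cd$ with $\varphi_j(a_k)=z_k^j$. Let
$\varphi=(\varphi_1,\dots,\varphi_d)$. By the maximum principle,
$|p|\leq1$ on the closed polydisc, so $g=p\circ\varphi$ maps $\D$ into
$\cd$. Also $g(a_k)=p(z_k)$. The other direction of Theorem
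\ref{discthm} now gives
\[
\|p(S)\|=\|W\diag(p(z_1),p(z_2),p(z_3))W^t\|\leq 1,
\]
contradicting \eqref{strict}. Thus Theorem \ref{discthm} implies
Theorem \ref{mainthm}.

For completeness we include the density statement quoted at the start
of this section; see also \cite{Ger,Gur,Lotto}.

\begin{lemma} \label{dense}
Every $d$-tuple $T$ of commuting $3\times 3$ matrices is a limit of
simultaneously diagonalizable $d$-tuples.
\end{lemma}

\begin{proof}
If all $T_j$ commute with a matrix $X$ that has a cyclic vector, then
they are polynomials in $X$, and it suffices to approximate $X$ by
diagonalizable matrices.

Suppose some $T_j$ has more than one eigenvalue. After a similarity,
all the $T_j$ are block diagonal with blocks of sizes $2$ and $1$. The
$2\times2$ blocks commute with some non-scalar matrix $X'$, and we take
$X=X'\oplus c$, where $c$ is not an eigenvalue of $X'$.

Otherwise, simultaneous triangularization gives
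\[
T_j=\lambda_jI+\alpha_jE_{12}+\beta_jE_{23}+\gamma_jE_{13},
\]
where the $E_{ik}$ are the matrix units. If the vectors
$\alpha,\beta\in\C^d$ are both nonzero, some linear combination of the
$T_j$ has both superdiagonal entries nonzero, and it serves as $X$. If
$\beta=0$, replace $E_{12},E_{13}$ by $E_{12}+\epsilon E_{22}$,
$E_{13}+\epsilon E_{33}$. If $\alpha=0$, replace $E_{23},E_{13}$ by
$E_{23}+\epsilon E_{22}$, $E_{13}+\epsilon E_{11}$. In either case the
two new matrices are multiples of idempotents, and their product in
either order is zero. So they are simultaneously diagonalizable, and we
let $\epsilon\to0$.
\end{proof}

\section{The three point Pick problem on the disc} \label{sec:pick}

Pick's theorem \cite{Pick} (see also \cite{AM}) states that for
distinct $a_k\in\D$ and arbitrary $w_k\in\C$, a holomorphic
$g:\D\to\cd$ with $g(a_k)=w_k$ exists if and only if
\begin{equation} \label{pick}
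\left[\frac{1-\bar w_iw_k}{1-\bar a_ia_k}\right]_{i,k}\geq 0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{discthm}]
Let $G=W^*W$ and $\Lambda=\diag(w_1,w_2,w_3)$. The matrix
$W\Lambda W^t=W\Lambda W^{-1}$ is a contraction exactly when
$\|W\Lambda v\|\leq\|Wv\|$ for all $v\in\C^3$, that is, when
\begin{equation} \label{gram}
G-\Lambda^*G\Lambda=\bigl[(1-\bar w_iw_k)G_{ik}\bigr]_{i,k}\geq0 .
\end{equation}
We will find distinct $a_k\in\D$ and nonzero $c_k\in\C$ such that
\begin{equation} \label{szego}
G_{ik}=\frac{\bar c_ic_k}{1-\bar a_ia_k}\qquad(i,k=1,2,3).
\end{equation}
This suffices, because the matrices in \eqref{pick} and \eqref{gram}
are then congruent.

We have $GG^t=W^*WW^t\overline{W}=I$ and $\det G=|\det W|^2=1$. By
Cramer's rule, \emph{each entry of $G$ equals its own cofactor}. As in
the theory of complete Pick kernels \cite[Chapter 7]{AM}, consider the
Hermitian matrix
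\[
F_{ik}=1-\frac{G_{i3}G_{3k}}{G_{ik}G_{33}}
=\frac{G_{ik}G_{33}-G_{i3}G_{3k}}{G_{ik}G_{33}} .
\]
Its third row and column vanish. For $i,k\leq2$ the last numerator is,
up to sign, a cofactor of $G$, and we get
\[
F_{11}=\frac{G_{22}}{G_{11}G_{33}},\qquad
F_{22}=\frac{G_{11}}{G_{22}G_{33}},\qquad
F_{12}=-\frac{G_{21}}{G_{12}G_{33}} .
\]
Thus $F_{11}>0$ and $F_{11}F_{22}=G_{33}^{-2}=|F_{12}|^2$. It follows
that $F_{ik}=\bar a_ia_k$ for all $i,k$, where
\[
a_1=\sqrt{F_{11}},\qquad a_2=F_{12}/a_1,\qquad a_3=0 .
\]
These points lie in $\D$, since
$1-|a_k|^2=|G_{3k}|^2/(G_{kk}G_{33})>0$. Solving the definition of
$F_{ik}$ for $G_{ik}$ gives \eqref{szego} with
$c_k=G_{3k}/\sqrt{G_{33}}$. Lastly, the $a_k$ are distinct, for
otherwise \eqref{szego} would make two columns of the invertible matrix
$G$ proportional.
\end{proof}

The proof of Theorem \ref{mainthm} is now complete.

\section{The Schur-Agler class} \label{sec:SA}

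A holomorphic function $f$ on $\D^d$ belongs to the \emph{Schur-Agler
class} when $\|f(T)\|\leq1$ for every commuting $d$-tuple of strict
contractions on a Hilbert space. Agler's interpolation theorem
\cite[Chapter 11]{AM} says that condition (c) below is equivalent to
the existence of an interpolant in this class. The equivalence of (a)
and (c) is due to Knese \cite{Knese}, and (b) reflects the description
of extremal problems by analytic discs in \cite{Kos}. Our argument
recovers these criteria, though not Kosi\'nski's explicit formulas for
the interpolants or his uniqueness results.

\begin{theorem}
For distinct $z_1,z_2,z_3\in\D^d$ and $t_1,t_2,t_3\in\cd$, the
following are equivalent.
\begin{enumerate}
\item[(a)] Some holomorphic $f:\D^d\to\cd$ has $f(z_k)=t_k$ for all
  $k$.
\item[(b)] Whenever $\varphi:\D\to\D^d$ is holomorphic and
  $\varphi(a_k)=z_k$ for all $k$, some holomorphic $g:\D\to\cd$ has
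  $g(a_k)=t_k$ for all $k$.
\item[(c)] There are $3\times 3$ matrices
  $\Gamma^1,\dots,\Gamma^d\geq0$ with
\[
1-\bar t_it_k=\sum_{j=1}^d\bigl(1-\overline{z_i^j}\,z_k^j\bigr)\Gamma^j_{ik}
\qquad (i,k=1,2,3).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Agler's theorem gives (c)$\Rightarrow$(a), and $g=f\circ\varphi$ gives
(a)$\Rightarrow$(b).

Suppose (c) fails; we begin with the usual separation argument. The
right hand sides in (c) form a convex cone of Hermitian matrices. It is
closed, because the diagonal entries bound the $\Gamma^j$. It contains
every $P\geq0$, as one sees by taking
$\Gamma^1_{ik}=P_{ik}/(1-\overline{z_i^1}z_k^1)$ and the other
$\Gamma^j$ zero. So there is a Hermitian $G$ with
$\sum M_{ik}G_{ik}\geq0$ for all $M$ in the cone and
$\sum(1-\bar t_it_k)G_{ik}<0$. Testing with $P$ and $\Gamma^j$ of rank
one shows that $G\geq0$ and $G-\Lambda_j^*G\Lambda_j\geq0$, where
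$\Lambda_j=\diag(z_1^j,z_2^j,z_3^j)$. After adding a small positive
multiple of $I$ to $G$, these matrices are positive definite and the
last sum is still negative.

The matrices $T_j=G^{1/2}\Lambda_jG^{-1/2}$ are then strict
contractions, and $\|p(T)\|>1$ for any polynomial $p$ with
$p(z_k)=t_k$. As in Section \ref{sec:red}, we obtain a complex
orthogonal $W$ satisfying \eqref{strict} with no zero entry in $W^*W$,
and then points $a_k$ and a map $\varphi$ with $\varphi(a_k)=z_k$. By
the maximum principle, $\varphi$ takes values in $\D^d$. Since
$\|p(S)\|>1$, Theorem \ref{discthm} shows that no holomorphic
$g:\D\to\cd$ has $g(a_k)=t_k$ for all $k$. Hence (b) fails.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} J. Agler and J. E. McCarthy, \emph{Pick interpolation and
Hilbert function spaces}, Grad. Stud. Math. 44, Amer. Math. Soc., 2002.

\bibitem{Ando} T. And\^o, \emph{On a pair of commutative contractions},
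Acta Sci. Math. (Szeged) 24 (1963), 88--90.

\bibitem{ChoiD} M.-D. Choi and K. R. Davidson, \emph{A $3\times3$
dilation counterexample}, Bull. Lond. Math. Soc. 45 (2013), 511--519.

\bibitem{CD} M. J. Crabb and A. M. Davie, \emph{Von Neumann's
inequality for Hilbert space operators}, Bull. London Math. Soc. 7
(1975), 49--50.

\bibitem{Drury} S. W. Drury, \emph{Remarks on von Neumann's
inequality}, Lecture Notes in Math. 995, Springer, 1983, 14--32.

\bibitem{GPR} S. R. Garcia, D. E. Poore and W. T. Ross, \emph{Unitary
equivalence to a truncated Toeplitz operator: analytic symbols}, Proc.
Amer. Math. Soc. 140 (2012), 1281--1295; arXiv:1012.4820.

\bibitem{Ger} M. Gerstenhaber, \emph{On dominance and varieties of
commuting matrices}, Ann. of Math. (2) 73 (1961), 324--348.

\bibitem{Gur} R. M. Guralnick, \emph{A note on commuting pairs of
matrices}, Linear and Multilinear Algebra 31 (1992), 71--75.

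\bibitem{Holbrook} J. A. Holbrook, \emph{Schur norms and the
multivariate von Neumann inequality}, Oper. Theory Adv. Appl. 127,
Birkh\"auser, 2001, 375--386.

\bibitem{HJ} R. A. Horn and C. R. Johnson, \emph{Matrix analysis},
Cambridge University Press, 1985.

\bibitem{Knese} G. Knese, \emph{The von Neumann inequality for
$3\times3$ matrices}, Bull. Lond. Math. Soc. 48 (2016), 53--57;
arXiv:1508.06488.

\bibitem{Kos} \L. Kosi\'nski, \emph{Three-point Nevanlinna--Pick
problem in the polydisc}, Proc. Lond. Math. Soc. (3) 111 (2015),
887--910; arXiv:1503.03091.

\bibitem{Lotto} B. A. Lotto, \emph{Von Neumann's inequality for
commuting, diagonalizable contractions. I}, Proc. Amer. Math. Soc. 120
(1994), 889--895.

\bibitem{vN} J. von Neumann, \emph{Eine Spektraltheorie f\"ur
allgemeine Operatoren eines unit\"aren Raumes}, Math. Nachr. 4 (1951),
258--281.

\bibitem{Pick} G. Pick, \emph{\"Uber die Beschr\"ankungen analytischer
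Funktionen, welche durch vorgegebene Funktionswerte bewirkt werden},
Math. Ann. 77 (1916), 7--23.

\bibitem{Roch1} R. Rochberg, \emph{Complex hyperbolic geometry and
Hilbert spaces with the complete Pick property}, arXiv:1803.02459.

\bibitem{Roch2} R. Rochberg, \emph{Gram matrices, conjugations, model
spaces, projectivizations}, arXiv:2612.02677.

\bibitem{Varo} N. Th. Varopoulos, \emph{On an inequality of von Neumann
and an application of the metric theory of tensor products to operators
theory}, J. Funct. Anal. 16 (1974), 83--100.

\end{thebibliography}

\end{document}
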